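\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\newcommand{\Tqc}{\mathcal{T}_{qc}}
\newcommand{\Tls}{\mathcal{T}_{ls}}
\newcommand{\HH}{\mathbb{H}^2}

\title[Nowhere density of the quasiconformal Teichm\"uller space]{A short proof that the quasiconformal Teichm\"uller space is nowhere dense in the length-spectrum Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandrini, Liu, Papadopoulos and Su proved that the quasiconformal Teichm\"uller space of a surface of infinite type is nowhere dense in the length-spectrum Teichm\"uller space when the basepoint has an upper-bounded pants decomposition with short interior curves. We give a short proof, which compares the length of a curve with the length of its image under a power of a Dehn twist. It uses Wolpert's inequality, the collar lemma, the quasisymmetry of boundary maps and a product of positive $2\times2$ matrices. No pants decomposition is involved, and the theorem is obtained without the upper bound.
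\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected orientable surface of infinite topological type and $R$ is a complex structure on $S$. We first recall the two deformation spaces of $R$ that are to be compared, with the conventions of \cite{ALPS}.

\subsection{The quasiconformal Teichm\"uller space}
A homotopy class $X$ of complex structures on $S$ belongs to $\Tqc(R)$ if some quasiconformal homeomorphism $R\to X$ is homotopic to the identity. Homotopies may move the points of the ideal boundary, so this is the reduced Teichm\"uller space.

\subsection{The length-spectrum Teichm\"uller space}
Let $\mathcal S$ be the set of homotopy classes of simple closed curves on $S$ that bound neither a disc nor a once-punctured disc. For $\gamma\in\mathcal S$, let $\ell_X(\gamma)$ be its geodesic length in the intrinsic hyperbolic metric of $X$ (see Section~\ref{s:prelim}). Put
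\[
L(X,Y)=\sup_{\gamma\in\mathcal S}\max\left\{\frac{\ell_X(\gamma)}{\ell_Y(\gamma)},\frac{\ell_Y(\gamma)}{\ell_X(\gamma)}\right\},
\qquad d_{ls}(X,Y)=\frac12\log L(X,Y).
\]
The space $\Tls(R)$, introduced by Liu and Papadopoulos \cite{LP}, consists of the classes $X$ with $L(R,X)<\infty$. It carries the metric $d_{ls}$, and it contains $\Tqc(R)$ by Wolpert's inequality.

\subsection{Comparison of the two spaces}
We say that $R$ has \emph{short interior curves} if there are curves $\alpha_n\in\mathcal S$, none homotopic to a boundary component, with $\ell_R(\alpha_n)\to0$.

Shiga \cite{Shiga} found that $d_{ls}$ need not induce the Teichm\"uller topology on $\Tqc(R)$, and Liu, Sun and Wei \cite{LSW} traced this behavior to short curves. The main theorem of Alessandrini, Liu, Papadopoulos and Su \cite{ALPS} is that $\Tqc(R)$ is nowhere dense in $\Tls(R)$ if $R$ has a geodesic pants decomposition which is upper-bounded (its curves have bounded length) and which contains short interior curves. They leave open whether $\Tqc(R)$ can be dense in the absence of the upper bound. We prove their theorem in the following form, which also answers that question for all surfaces with short interior curves.

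\begin{introthm}{\ref{t:main}}
If $R$ has short interior curves, then $\Tqc(R)$ is nowhere dense in $(\Tls(R),d_{ls})$.
\end{introthm}

The proof in \cite{ALPS} combines a lower bound for the dilatation of a multi-twist, an angle estimate from \cite{ALPSS}, and the thick-thin length estimates of Minsky \cite{Minsky} and Choi and Rafi \cite{CR}. A second proof follows from the work of \v Sari\'c \cite{Saric1}. Under the same upper bound, he shows that normalized Fenchel--Nielsen coordinates give a locally bi-Lipschitz homeomorphism $\Tls(R)\to\ell^\infty$, and he determines the closure of $\Tqc(R)$. That route uses Bishop's maps between pairs of pants, the derivative of length along a twist, and the parametrization of $\Tqc(R)$ in \cite{ALPSS}.

None of these results is needed here. We choose a curve $\beta_n$ crossing $\alpha_n$ and look at its orbit under the Dehn twists about $\alpha_n$. At every point of $\Tqc(R)$, the curve $\beta_n$ is the shortest one in this orbit, up to an additive error that is bounded as $n\to\infty$. On the other hand, a change of marking that moves $R$ only slightly for $d_{ls}$ makes $\beta_n$ longer, by a definite factor, than another curve of the orbit. This gives the following estimate, from which Theorem~\ref{t:main} is immediate.

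\begin{introthm}{\ref{t:gap}}
If $R$ has short interior curves, then for every $t>0$ there is a point $Y\in\Tls(R)$ such that
\[
d_{ls}(R,Y)\le\tfrac12\log(1+6t)
\quad\text{and}\quad
d_{ls}(X,Y)\ge\tfrac14\log(1+t)\ \text{ for all }X\in\Tqc(R).
\]
\end{introthm}

Several ideas come from earlier work. Infinite products of Dehn twists about short curves, and the way we bound their effect on lengths from above, appear in \cite{LP,ALPS1}. Twisting by a small multiple of the collar width, and controlling twists by the quasi-invariance of four boundary points, are the ideas of \cite{ALPS}. Test curves made of orthogonal arcs are used in \cite{Saric1}. Lemma~\ref{l:length} is an elementary relative of the estimates in \cite{Minsky,CR}, proved by a standard trace computation. The closest precedent for our use of additive errors is \cite[Proposition 1]{Saric2}: in the upper-bounded case, a quasiconformal map changes the lengths of the dual curves by a bounded amount.

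The proof is shortened by two choices. We compare two curves of the same orbit, and we measure the twist against the shortest arcs returning to $\alpha_n$ instead of against $|\log\ell_R(\alpha_n)|$. The lengths of these arcs then never have to be computed, and this is also why the upper bound disappears.

\section{Preliminaries}\label{s:prelim}

If $X$ has no ideal boundary, its \emph{intrinsic metric} is the Poincar\'e metric. Otherwise it is the restriction of the Poincar\'e metric of the double of $X$, and we add the ideal boundary to $X$ as a geodesic boundary. In both cases the universal cover of $X$ is a closed convex subset of the upper half-plane $\HH$. A $K$-quasiconformal map extends to the doubles by reflection, so it always lifts to a $K$-quasiconformal homeomorphism of $\HH$.

We use the same letter for an element of $\mathcal S$ and for its geodesic. We write $i(\cdot,\cdot)$ for the geometric intersection number and $T_\alpha$ for the left Dehn twist about $\alpha$. Three classical facts will be quoted.

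\begin{itemize}
\item[(W)] \emph{Wolpert's inequality} \cite{Wolpert}. If a $K$-quasiconformal map $R\to X$ is homotopic to the identity, then $K^{-1}\ell_R(\gamma)\le\ell_X(\gamma)\le K\ell_R(\gamma)$ for all $\gamma\in\mathcal S$.

\item[(C)] \emph{The collar lemma} \cite[\S3.8]{Hubbard}. Put $r(\ell)=\operatorname{arcsinh}(1/\sinh(\ell/2))$, so that $r(\ell)\to\infty$ as $\ell\to0$. Let $\alpha,\alpha'$ be simple closed geodesics, possibly equal, of lengths $\ell,\ell'\le1$. Then a lift of $\alpha$ and a different lift of $\alpha'$ are at distance at least $r(\ell)+r(\ell')>2$.

\item[(Q)] \emph{Quasisymmetry} \cite{BA}. For $K,M\ge1$ there is a constant $\eta(K,M)$ with the following property. If $h$ is the boundary map of a $K$-quasiconformal homeomorphism of $\HH$ and $h$ fixes $0$ and $\infty$, then $|x|\le M|y|$ implies $|h(x)|\le\eta(K,M)|h(y)|$ for all real $x,y$.
\end{itemize}

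Let $\alpha$ be a simple closed geodesic on $X$ of length at most $1$. A \emph{staircase} across $\alpha$ is a closed path $\delta_1u_1\cdots\delta_mu_m$ of the following kind. Each $\delta_j$ is a geodesic arc which meets $\alpha$ exactly at its endpoints, at right angles. Each $u_j$ is a geodesic path along $\alpha$, which may be constant or may go around several times. The arc $\delta_{j+1}$ leaves $\alpha$ on the side opposite to the one from which $\delta_j$ arrives (indices modulo $m$). We denote by $d_j$ the length of $\delta_j$, and by $s_j$ the length of $u_j$, counted positively if $u_j$ goes to the left and negatively otherwise. We call the $s_j$ the \emph{twists}. By (C), $d_j>2$.

A lift of a staircase visits a sequence $(a_j)$ of lifts of $\alpha$, each separating the previous one from the next, and $\delta_j$ lifts to the common perpendicular of $a_{j-1}$ and $a_j$. So the $a_j$ are exactly the lifts of $\alpha$ crossed by the corresponding lift of the closed geodesic homotopic to the staircase. Conversely, let $\beta\in\mathcal S$ with $i(\alpha,\beta)=m\ge1$. Joining the consecutive lifts of $\alpha$ crossed by a lift of $\beta$ by their common perpendiculars produces a staircase homotopic to $\beta$. Thus $\beta$ has a unique staircase on $X$, up to the numbering. A Dehn twist inserts one turn around $\alpha$ at each crossing, so
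\begin{equation}\label{e:twist}
\text{replacing $\beta$ by $T_\alpha^k\beta$ keeps each $d_j$ and replaces $s_j$ by $s_j+k\ell_X(\alpha)$.}
\end{equation}

\section{An upper bound for the twists under a quasiconformal map}

\begin{proposition}\label{p:qc}
Suppose that a $K$-quasiconformal map $R\to X$ is homotopic to the identity. Let $\alpha,\beta\in\mathcal S$ intersect, with $\ell_R(\alpha)\le1$ and $\ell_X(\alpha)\le1$. If the twists of $\beta$ across $\alpha$ satisfy $|s_j|\le2$ on $R$, then they satisfy $|s_j|\le\log\eta(K,15)$ on $X$.
\end{proposition}

\begin{proof}
Fix $j$, and normalize both universal covers so that $a_j$ is the imaginary axis and the boundary map $h$ of the lifted map fixes $0$ and $\infty$. On $R$, let $x,x'$ be the endpoints of $a_{j-1}$ and let $y,y'$ be those of $a_{j+1}$. The two common perpendiculars meet $a_j$ at heights $\sqrt{xx'}$ and $\sqrt{yy'}$, so
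\begin{equation}\label{e:s}
|s_j|=\frac12\left|\log\frac{yy'}{xx'}\right|.
\end{equation}
For a geodesic at distance $d>2$ from the imaginary axis, the ratio of the larger endpoint to the smaller one, in absolute value, is $\coth^2(d/2)<2$. Since $|s_j|\le2$, the ratio of any two of $|x|,|x'|,|y|,|y'|$ is therefore at most $2e^2<15$. By (Q), the ratio of any two of $|h(x)|,|h(x')|,|h(y)|,|h(y')|$ is at most $\eta(K,15)$. By equivariance, $h(x),h(x')$ and $h(y),h(y')$ are the endpoints of $a_{j-1}$ and $a_{j+1}$ on $X$. Formula \eqref{e:s}, applied on $X$, gives the result.
\end{proof}

\section{Hyperbolic length under Dehn twists}

In this section $\alpha,\beta\in\mathcal S$ satisfy $\ell_X(\alpha)\le1$ and $m=i(\alpha,\beta)\in\{1,2\}$. The numbers $d_j,s_j$ refer to the staircase of $\beta$ on $X$.

\begin{lemma}\label{l:length}
We have
\[
\sum_{j=1}^m(d_j+|s_j|)-6\ \le\ \ell_X(\beta)\ \le\ \sum_{j=1}^m(d_j+|s_j|).
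\]
\end{lemma}

\begin{proof}
The right-hand side is the length of the staircase. For the lower bound, transport a frame along the staircase: it moves alternately forward by $d_j$ and sideways by $s_j$. Hence the holonomy of $\beta$ is conjugate to $P(d_1)E(s_1)\cdots P(d_m)E(s_m)$, where
\[
P(d)=\begin{pmatrix}\cosh(d/2)&\sinh(d/2)\\ \sinh(d/2)&\cosh(d/2)\end{pmatrix},\qquad
E(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}
\]
are the translations along the unit circle and along the imaginary axis. All entries are nonnegative, so the trace can only decrease if we replace each $\cosh(d_j/2)$ by $\sinh(d_j/2)$. The resulting matrices have rank one, and the trace factors:
\[
2\cosh\frac{\ell_X(\beta)}2\ \ge\ \prod_{j=1}^m2\sinh\frac{d_j}2\cosh\frac{s_j}2\ \ge\ \prod_{j=1}^m e^{(d_j+|s_j|)/2-1}.
\]
The last step uses $(1-e^{-d_j})/2>1/e$, which holds because $d_j>2$. The left-hand side is at most $e^{\ell_X(\beta)/2+1}$, and $2m+2\le6$.
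\end{proof}

\begin{corollary}\label{c:twist}
If $|s_j|\le B$ for all $j$, then for every integer $k$,
\[
\ell_X(T_\alpha^k\beta)\ \ge\ \ell_X(\beta)+|k|\,\ell_X(\alpha)-4B-6.
\]
\end{corollary}

\begin{proof}
Apply the lower bound of Lemma~\ref{l:length} to $T_\alpha^k\beta$, using \eqref{e:twist}, and the upper bound to $\beta$. Then use $|s_j+k\ell_X(\alpha)|\ge|s_j|+|k|\ell_X(\alpha)-2B$.
\end{proof}

\section{The position of $\Tqc(R)$ in $\Tls(R)$}

Suppose that $R$ has short interior curves $\alpha_n$. After passing to a subsequence, they are distinct and $\epsilon_n=\ell_R(\alpha_n)\le1$. By (C) they are pairwise disjoint and form a locally finite family. Cut $R$ along all of them, and call the resulting surface $\Sigma$. Each $\alpha_n$ gives two boundary components of $\Sigma$, its \emph{sides}. An arc in $\Sigma$ with endpoints on sides is \emph{essential} if it is not homotopic, relative to its endpoints, into a side. Such an arc lifts to a path between two different lifts of the curves $\alpha_n$, so its length exceeds $2$ by (C).

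Let $c$ be a side. No component of $\Sigma$ is an annulus, since the $\alpha_n$ are distinct and interior. So there are essential arcs from $c$ to itself, and since $c$ is compact there is a shortest one, $\lambda_c$. It is a geodesic orthogonal to $c$ at both ends. It is also simple. Indeed, deleting a loop from it would leave a shorter, hence inessential, arc. The two halves of that arc would lift to perpendiculars from one point to one lift of $c$, and so they would coincide. The geodesic $\lambda_c$ would then equal its own reverse, which is impossible.

Write $|\cdot|$ for the length of an arc. If $c,c'$ are the two sides of $\alpha_n$, put
\[
w_n=|\lambda_c|+|\lambda_{c'}|.
\]
By (C), $w_n\to\infty$. The next lemma says that $w_n$ is, up to a bounded factor, the length needed to cross $\alpha_n$.

\begin{lemma}\label{l:w}
\begin{enumerate}
\item For every $\gamma\in\mathcal S$ we have $\sum_n w_n\,i(\gamma,\alpha_n)\le6\,\ell_R(\gamma)$.
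\item For every $n$ there is a curve $\beta_n\in\mathcal S$, disjoint from the $\alpha_p$ with $p\ne n$, such that $i(\alpha_n,\beta_n)\in\{1,2\}$ and $\ell_R(\beta_n)\le w_n+4$, and whose twists across $\alpha_n$ satisfy $|s_j|\le2$ on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the geodesic $\gamma$ crosses some $\alpha_n$. It is then cut into essential arcs. Let $\xi$ be one of them, going from a side $b$ to a side $b'$. If $b'=b$, then $|\lambda_b|\le|\xi|$. If $b'\ne b$, follow $\xi$, go once around $b'$, and return along $\xi$. This arc is essential, because a loop around $b'$ cannot be homotoped into $b$ within $\Sigma$. So in both cases $|\lambda_b|\le2|\xi|+1\le3|\xi|$, and by symmetry $|\lambda_b|+|\lambda_{b'}|\le6|\xi|$. Now sum over the arcs $\xi$. Each crossing with $\alpha_n$ contributes one endpoint on each side of $\alpha_n$, hence $w_n$ to the left-hand side.

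(2) Let $c,c'$ be the sides of $\alpha_n$. Suppose that $\lambda_c$ and $\lambda_{c'}$ are disjoint in $\Sigma$. Thicken $\alpha_n$ to a thin annulus. Join an endpoint of $\lambda_c$ to an endpoint of $\lambda_{c'}$ across the annulus, turning less than once around it. Join the other two endpoints in the complement of this path, turning less than twice. This gives a simple closed curve $\beta_n$ whose staircase consists of $\lambda_c$, $\lambda_{c'}$ and two paths along $\alpha_n$ of length at most $2\epsilon_n\le2$.

If $\lambda_c$ and $\lambda_{c'}$ meet, their union contains a path from $c$ to $c'$. A shortest path in $\Sigma$ from $c$ to $c'$ is then a simple orthogonal arc of length at most $w_n$. Close it up by a segment of $\alpha_n$ to obtain $\beta_n$. In both cases the staircase has length at most $w_n+4$.
\end{proof}

\begin{theorem}\label{t:gap}
If $R$ has short interior curves, then for every $t>0$ there is a point $Y\in\Tls(R)$ such that
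\[
d_{ls}(R,Y)\le\tfrac12\log(1+6t)
\quad\text{and}\quad
d_{ls}(X,Y)\ge\tfrac14\log(1+t)\ \text{ for all }X\in\Tqc(R).
\]
\end{theorem}

\begin{proof}
Put $k_n=\lfloor tw_n/\epsilon_n\rfloor$ and $f=\prod_nT_{\alpha_n}^{k_n}$. The factors are supported in a locally finite family of disjoint annuli, so $f$ is a homeomorphism of $S$. Let $Y$ be the pullback of $R$ by $f$, so that $\ell_Y(\gamma)=\ell_R(f\gamma)$.

The curves $f\gamma$ and $f^{-1}\gamma$ are obtained from the geodesic $\gamma$ by inserting $k_n$ turns around $\alpha_n$ at each crossing with $\alpha_n$. By Lemma~\ref{l:w}(1),
\[
\ell_R(f^{\pm1}\gamma)\le\ell_R(\gamma)+\sum_nk_n\epsilon_n\,i(\gamma,\alpha_n)\le(1+6t)\,\ell_R(\gamma)
\]
for all $\gamma\in\mathcal S$. Hence $L(R,Y)\le1+6t$, which is the first inequality.

For the second one, take $\beta_n$ from Lemma~\ref{l:w}(2) and put $\beta_n'=T_{\alpha_n}^{-k_n}\beta_n$. Since $\beta_n$ misses the other $\alpha_p$, we have $f\beta_n=T_{\alpha_n}^{k_n}\beta_n$ and $f\beta'_n=\beta_n$. Corollary~\ref{c:twist} on $R$, with $B=2$, gives for large $n$
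\begin{equation}\label{e:Y}
\frac{\ell_Y(\beta_n)}{\ell_Y(\beta_n')}=\frac{\ell_R(T_{\alpha_n}^{k_n}\beta_n)}{\ell_R(\beta_n)}\ \ge\ 1+\frac{tw_n-15}{w_n+4}\ \longrightarrow\ 1+t.
\end{equation}

Now let $X\in\Tqc(R)$. By (W), $\ell_X(\alpha_n)\to0$, and so $\ell_X(\beta_n)\to\infty$ by (C). For large $n$, Proposition~\ref{p:qc} bounds the twists of $\beta_n$ on $X$ by a constant $B$ independent of $n$. Corollary~\ref{c:twist} on $X$ gives
\begin{equation}\label{e:X}
\frac{\ell_X(\beta_n')}{\ell_X(\beta_n)}\ \ge\ 1-\frac{4B+6}{\ell_X(\beta_n)}\ \longrightarrow\ 1.
\end{equation}
The product of the left-hand sides of \eqref{e:Y} and \eqref{e:X} is
\[
\frac{\ell_Y(\beta_n)}{\ell_X(\beta_n)}\cdot\frac{\ell_X(\beta_n')}{\ell_Y(\beta_n')}\ \le\ L(X,Y)^2.
\]
Letting $n\to\infty$, we get $L(X,Y)^2\ge1+t$.
\end{proof}

\begin{theorem}\label{t:main}
If $R$ has short interior curves, then $\Tqc(R)$ is nowhere dense in $(\Tls(R),d_{ls})$. In particular, this holds if $R$ has an upper-bounded geodesic pants decomposition containing short interior curves.
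\end{theorem}

\begin{proof}
Suppose that the closure of $\Tqc(R)$ contains a nonempty open set $U$. Then $U$ contains a point $R'\in\Tqc(R)$. We have $\Tqc(R')=\Tqc(R)$ and $\Tls(R')=\Tls(R)$, and $R'$ has short interior curves by (W). Theorem~\ref{t:gap}, applied to $R'$ with $t$ small, gives a point of $U$ at positive distance from $\Tqc(R)$. This is a contradiction.
\end{proof}

The argument says nothing about surfaces without short interior curves. Basmajian and \v Sari\'c \cite{BS} showed that $\Tqc(R)$ is also a proper subset of $\Tls(R)$ for complete tight flute surfaces with rapidly increasing cuff lengths. This suggests the following.

\begin{question}
Is $\Tqc(R)$ nowhere dense in $\Tls(R)$ whenever the two spaces are different?
\end{question}

\begin{thebibliography}{99}

\bibitem{ALPS} D. Alessandrini, L. Liu, A. Papadopoulos and W. Su, \emph{On the inclusion of the quasiconformal Teichm\"uller space into the length-spectrum Teichm\"uller space}, Monatsh. Math. 179 (2016), 165--189. arXiv:1201.6030.

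\bibitem{ALPS1} D. Alessandrini, L. Liu, A. Papadopoulos and W. Su, \emph{On various Teichm\"uller spaces of a surface of infinite topological type}, Proc. Amer. Math. Soc. 140 (2012), 561--574. arXiv:1008.2851.

\bibitem{ALPSS} D. Alessandrini, L. Liu, A. Papadopoulos, W. Su and Z. Sun, \emph{On Fenchel--Nielsen coordinates on Teichm\"uller spaces of surfaces of infinite type}, Ann. Acad. Sci. Fenn. Math. 36 (2011), 621--659. arXiv:1003.0980.

\bibitem{BS} A. Basmajian and D. \v Sari\'c, \emph{Geodesically complete hyperbolic structures}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 219--242. arXiv:1508.02280.

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem{CR} Y.-E. Choi and K. Rafi, \emph{Comparison between Teichm\"uller and Lipschitz metrics}, J. Lond. Math. Soc. (2) 76 (2007), 739--756.

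\bibitem{Hubbard} J. H. Hubbard, \emph{Teichm\"uller Theory and Applications to Geometry, Topology, and Dynamics}, Vol.~1, Matrix Editions, Ithaca, 2006.

\bibitem{LP} L. Liu and A. Papadopoulos, \emph{Some metrics on Teichm\"uller spaces of surfaces of infinite type}, Trans. Amer. Math. Soc. 363 (2011), 4109--4134. arXiv:0808.0870.

\bibitem{LSW} L. Liu, Z. Sun and H. Wei, \emph{Topological equivalence of metrics in Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. 33 (2008), 159--170.

\bibitem{Minsky} Y. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996), 249--286.

\bibitem{Saric1} D. \v Sari\'c, \emph{Fenchel--Nielsen coordinates on upper bounded pants decompositions}, Math. Proc. Cambridge Philos. Soc. 158 (2015), 385--397. arXiv:1209.5819.

\bibitem{Saric2} D. \v Sari\'c, \emph{Fenchel--Nielsen coordinates for asymptotically conformal deformations}, Ann. Acad. Sci. Fenn. Math. 41 (2016), 167--176. arXiv:1507.05831.

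\bibitem{Shiga} H. Shiga, \emph{On a distance defined by the length spectrum on Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. 28 (2003), 315--326.

\bibitem{Wolpert} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. (2) 109 (1979), 323--351.

\end{thebibliography}

\end{document}
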